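\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}
\newcommand{\disj}{\stackrel{.}{\cup}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\qf}[1]{\langle #1 \rangle}

\begin{document}

\Large
\begin{center}
{\bf Tight spherical 7-designs and rational quadratic forms.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize

\small
{\sc Abstract}:
The dimension $n\geq 3$ of a tight spherical $7$-design has the form $3d^2-4$.
We show that the rational quadratic space spanned by the design is a multiple of
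the sum of $n$ squares, and is the sum of $n$ squares itself if $d$ is even.
It follows, with no hypothesis at odd primes, that $4\mid d$ implies $32\mid d$.
We also exclude infinitely many new odd values of $d$, beginning with $d=17$.
\normalsize

\section{Introduction.}

A finite subset of a sphere around $0$ in $\R^n$ is a spherical $t$-design if
averaging over this subset integrates all polynomials of degree at most $t$ exactly.
Delsarte, Goethals and Seidel \cite{DGS} gave a lower bound for its cardinality,
which is $2\binom{n+k-1}{k}$ for $t=2k+1$, and called a design {\bf tight} if it
attains their bound. For $n\geq 3$ the work of Bannai and Damerell \cite{BD1}, \cite{BD2}
and of Bannai and Sloane \cite{BS} reduces the classification of tight designs to
the strengths $t=5$ (to which $t=4$ is equivalent) and $t=7$.

The known obstructions in these two cases come mainly from the lattice generated by
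the design. This method is due to Bannai, Munemasa and Venkov \cite{BMV} and was
extended by Nebe and Venkov \cite{NV}. For $t=5$ their results have recently been
improved by Xu \cite{Xu}. For $t=7$, the subject of this paper, the strongest results
known to us are still those of \cite{NV}.

A tight $7$-design of dimension $n\geq 3$ has $n=3d^2-4$ for an integer $d\geq 2$.
Examples are known for $d=2$ and $d=3$ only. Write $v_p$ for the $p$-adic valuation,
and call an odd prime $p$ {\bf exceptional} for $d$ if
$$p\geq 5 \mbox{ and } v_p(d^3-d)\geq 3, \qquad \mbox{or}\qquad p=3 \mbox{ and } v_3(d^3-d)\geq 5 .$$
By \cite[Theorem 3.5]{NV} an odd $d$ satisfies $d\equiv \pm1 \pmod{16}$ or
$d\equiv\pm 3\pmod{32}$. Provided that there is no exceptional prime,
\cite[Theorems 3.3 and 3.5]{NV} also exclude $v_2(d)\in\{2,3,4\}$ and $d\equiv -3\pmod{32}$.
We remove this proviso for even $d$, weaken it for $d\equiv -3\pmod{32}$,
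and obtain the first restrictions for $d\equiv 1\pmod{16}$.

\begin{theorem}\label{main}
If there is a tight spherical $7$-design of dimension $3d^2-4$, $d\geq 2$, then one of
the following holds.
\begin{itemize}
\item[(i)] $d\equiv 2\pmod 4$ or $d\equiv 0\pmod{32}$.
\item[(ii)] $d\equiv 3\pmod{32}$, $d\equiv -1\pmod{16}$ or $d\equiv 1\pmod{64}$.
\item[(iii)] $d\equiv 17$ or $29\pmod{32}$, and some product of exceptional primes is $\equiv 7\pmod 8$.
\item[(iv)] $d\equiv 33\pmod{64}$, and some exceptional prime is $\not\equiv 1\pmod 8$.
\end{itemize}
\end{theorem}

The new ingredient is Theorem \ref{rational}, which determines the rational quadratic
space spanned by the design, up to a scalar if $d$ is odd and completely if $d$ is even.
Tightness says that the tensor cubes of one half of the design form a basis of the space of
symmetric $3$-tensors. We compute the form on this space in two ways and compare the
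results, in the spirit of the theorem of Bruck and Ryser \cite{BR}.
The closest precedent we know for tight designs is the determinant congruence,
obtained from the symmetric square, in Xu's treatment of $t=5$ \cite{Xu}.
For odd $d$ we combine Theorem \ref{rational} with the congruence for characteristic
vectors from \cite{NV}, which we apply to a unimodular overlattice.

Theorem \ref{main} falls short of the expected answer, that $d=2,3$ are the only
possibilities. In particular $d=6$ remains open, and we have no improvement of
\cite{Xu} for $t=5$.

\section{General equalities.}

Throughout the paper $X\disj -X$ is a tight $7$-design of dimension $n=3d^2-4$, $d\geq 2$,
scaled so that $(x,x)=d$ for $x\in X$. Then
$$s:=|X|=\frac{n(n+1)(n+2)}{6} \quad\mbox{ and }\quad (x,y)\in\{0,\pm1\}
\mbox{ for } x\neq y\in X$$
(see \cite{DGS}, \cite{BMV}, \cite[Section 3]{NV}).
So $\Lambda:=\qf{X}_{\Z}$ is an integral lattice of rank $n$, and it is even if $d$ is even.
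We put
$$V:=\Q\Lambda,\qquad \Lambda_p:=\Lambda\otimes\Z_p,\qquad D:=d^3-d,$$
and denote by $c$ the squarefree part of $\det(\Lambda)$.

Let $\alpha,\beta\in V$ and $a:=(\alpha,\alpha)$, $a':=(\beta,\beta)$, $b:=(\alpha,\beta)$.
For our value of $s$, Venkov's identities (\cite{Venkov}, \cite[Section 2]{NV})
and their polarisations read
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
(D2) & \sum_{x\in X}(x,\alpha)^2 & =\frac12 D(3d^2-2)\,a \\
(D4) & \sum_{x\in X}(x,\alpha)^4 & =\frac32 Dd\,a^2 \\
(D6) & \sum_{x\in X}(x,\alpha)^6 & =\frac52 D\,a^3 \\
(D11) & \sum_{x\in X}(x,\alpha)(x,\beta) & =\frac12 D(3d^2-2)\,b \\
(D31) & \sum_{x\in X}(x,\alpha)^3(x,\beta) & =\frac32 Dd\,ab \\
(D33) & \sum_{x\in X}(x,\alpha)^3(x,\beta)^3 & =\frac12 D\,(2b^3+3aa'b).
\end{array}$$
They are polynomial identities with rational coefficients, so they hold in $V\otimes\Q_p$ too.
The next two statements are small variations of \cite[Lemma 3.1 and Corollary 3.2]{NV}.

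\begin{lemma}\label{div}
For $\alpha,\beta\in\Lambda_p^*$ the numbers
$$\frac{D}{720}\,a\,(5a^2-15da+12d^2-8)$$
and
$$\frac{D}{72}\,b\,\bigl(2b^2+3aa'-3d(a+a')+3d^2-2\bigr)$$
lie in $\Z_p$.
\end{lemma}

\bew
For $x\in X$ both $k:=(x,\alpha)$ and $l:=(x,\beta)$ lie in $\Z_p$. Hence so do
$$\frac{k^2(k^2-1)(k^2-4)}{360}=\binom{k+2}{6}+\binom{k+3}{6}$$
and
$$\frac{(k^3-k)(l^3-l)}{36}=\binom{k+1}{3}\binom{l+1}{3}.$$
Summation over $X$ gives the two numbers.
\eb

\begin{kor}\label{local}
\begin{itemize}
\item[(i)] Every odd prime divisor of $c$ is exceptional.
\item[(ii)] If $v_2(D)\leq 6$, then $c$ is odd and $\Lambda_2$ is contained in a
unimodular $\Z_2$-lattice in $V\otimes \Q_2$.
\item[(iii)] If $v_2(D)\leq 4$, then $\Lambda_2$ is unimodular.
\end{itemize}
\end{kor}

\bew
Suppose that $\alpha\in\Lambda_p^*$ has $v_p(a)<0$. In the first bracket of Lemma \ref{div}
the term $5a^2$ then has strictly smaller valuation than the others, also for $p=5$.
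So $Da^3/144\in\Z_p$, which gives $v_p(D)\geq 3+v_p(144)$.
Thus all norms in $\Lambda_p^*$ are integral if $p$ is odd and not exceptional, or if $p=2$ and
$v_2(D)\leq 6$.

For odd $p$ this makes $\Lambda_p^*$ integral, so $\Lambda_p=\Lambda_p^*$, and (i) follows.

For $p=2$ it gives $2(\alpha,\beta)\in\Z_2$ for all $\alpha,\beta\in\Lambda_2^*$.
So $\Lambda_2^*/\Lambda_2$ is an $\F_2$-vector space, on which $(\alpha,\beta)+\Z_2$ is a
nondegenerate alternating form. Its order is therefore a square (compare \cite{Xu} for $t=5$),
and the preimage of a maximal totally isotropic subspace is unimodular. This is (ii).

If $v_2(D)\leq 4$ and $\alpha,\beta\in\Lambda_2^*$ have $b\notin\Z_2$, then $a,a'\in\Z_2$ and $v_2(b)=-1$.
The second number in Lemma \ref{div} then has valuation $v_2(D)-5<0$, which is impossible.
This proves (iii).
\eb

A {\bf characteristic vector} of a unimodular $\Z_2$-lattice $L$ is an element $\alpha\in L$ with
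$(\alpha,\mu)\equiv(\mu,\mu)\pmod 2$ for all $\mu\in L$. These vectors form a coset of $2L$.
Their norms are congruent modulo $8$, since
$(\alpha+2\mu,\alpha+2\mu)=(\alpha,\alpha)+4((\alpha,\mu)+(\mu,\mu))$.
It is classical that this residue, the oddity, depends only on $L\otimes\Q_2$
(see \cite[Chapter 15]{CS}). We include a proof of the case we need.

\begin{lemma}\label{oddity}
Let $L$ be a unimodular $\Z_2$-lattice such that $L\otimes\Q_2$ has an orthogonal basis of $n$ vectors,
all of the same norm $\varepsilon\in\Z_2^*$. Then every characteristic vector $\alpha$ of $L$ has
$(\alpha,\alpha)\equiv \varepsilon n\pmod 8$.
\end{lemma}

\bew
Let $M$ be the orthogonal sum of $L$ and a lattice with an orthogonal basis $f_1,\ldots,f_n$ of
vectors of norm $-\varepsilon$. Then $\gamma:=\alpha+f_1+\ldots+f_n$ is a characteristic vector of $M$ of norm
$(\alpha,\alpha)-\varepsilon n$. The space $M\otimes\Q_2$ is hyperbolic, so the module $M$ has a direct
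summand $Z$ with $Z=Z^{\perp}$. For $z\in Z$ we have $(\gamma,z)\equiv(z,z)=0\pmod 2$.
As $M$ is unimodular, there is $\mu\in M$ with $(\mu,z)=\frac12(\gamma,z)$ for all $z\in Z$.
The characteristic vector $\gamma-2\mu$ lies in $Z^{\perp}=Z$ and hence has norm $0$.
\eb

\section{The rational quadratic space.}

All quadratic spaces in this section are rational and positive definite.
We write $\qf{a_1,\ldots,a_k}$ for a diagonal form and $I_k$ for $\qf{1,\ldots,1}$.
The space $F$ with its form multiplied by $a$ is $\qf{a}F$, and $kF$ is the orthogonal sum of
$k$ copies of $F$. Determinants are taken modulo squares.

We use Witt cancellation and two consequences of the Hasse--Minkowski theorem
\cite[Chapter IV]{Serre}: a positive definite space is determined by its dimension, determinant
and Hasse invariants $\epsilon_p$, and it represents $1$ if its dimension is at least $4$.
Since $\epsilon_p(F\perp F)=(\det F,\det F)_p$, we have for $F$ of dimension $k$
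\begin{equation}\label{double}
2F\cong I_{2k} \mbox{ if } \det F=1, \qquad\mbox{and}\qquad 4F\cong I_{4k}\mbox{ always.}
\end{equation}
In particular $\qf{a}I_k\cong I_k$ for all $a>0$ if $4\mid k$. Note also that $\qf{2,2}\cong I_2$.

If $d$ is even then $n\equiv 0\pmod 4$, and if $d$ is odd then $n\equiv 7\pmod 8$.
In both cases $4\mid s$.

\begin{prop}\label{cube}
Let $V\cong\qf{a_1,\ldots,a_n}$ and put $E:=\qf{a_ia_ja_l \mid i<j<l}$. Then
$$E\perp V\perp (n-1)\qf{2}V\;\cong\; I_s .$$
\end{prop}

\bew
Let $S$ be the space of symmetric tensors in $V\otimes V\otimes V$, with the form induced by the
tensor product. Its dimension is $s$. An orthogonal basis of $V$ with norms $a_i$ gives an orthogonal
basis of $S$, consisting of the sums over the $S_3$-orbits of basis tensors. Their norms are
$a_i^3$, $3a_i^2a_j$ for $i\neq j$, and $6a_ia_ja_l$ for $i<j<l$. So
\begin{equation}\label{first}
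S\cong V\perp (n-1)\qf{3}V\perp\qf{6}E .
\end{equation}

Now let $G$ be the Gram matrix of $X$. Its entries off the diagonal are equal to their cubes.
So the $s$ tensors $x\otimes x\otimes x$, $x\in X$, have Gram matrix $G+D\cdot{\rm Id}$.
This matrix is positive definite, hence these tensors form a basis of $S$.

Put $\rho:=3d^2-2$ and $\lambda:=D\rho/2$, and define
$$\varphi:V\to\Q^X,\qquad \alpha\mapsto((x,\alpha))_{x\in X}.$$
Let $U$ be the orthogonal complement of $\varphi(V)$ for the standard inner product.
By $(D11)$ the map $\varphi$ multiplies inner products by $\lambda$, and $G$ acts on $\varphi(V)$ as the
scalar $\lambda$. The rows of $G$ lie in $\varphi(V)$, so $G$ vanishes on $U$. Therefore
$$I_s\cong\qf{\lambda}V\perp U\qquad\mbox{and}\qquad S\cong\qf{(\lambda+D)\lambda}V\perp\qf{D}U .$$
Modulo squares $D\lambda$ is $2\rho$, and $(\lambda+D)\lambda=3\rho\,(dD/2)^2$.
Since $\qf{D}I_s\cong I_s$, eliminating $U$ gives
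\begin{equation}\label{second}
S\perp\qf{2\rho}V\cong\qf{3\rho}V\perp I_s .
\end{equation}
The binary form $\qf{1,2\rho}$ represents $4+2\rho=6d^2$. Comparing determinants we get
$\qf{1,2\rho}\cong\qf{6,3\rho}$, and so
$$V\perp\qf{2\rho}V\cong\qf{6}V\perp\qf{3\rho}V.$$
Adding $\qf{6}V$ to both sides of (\ref{second}) and cancelling $\qf{2\rho}V$ we obtain
$S\perp\qf{6}V\cong V\perp I_s$. Insert (\ref{first}), cancel $V$ and multiply by $6$.
As $\qf{6}I_s\cong I_s$, this is the assertion.
\eb

\begin{theorem}\label{rational}
We have $V\cong\qf{c}I_n$. If $d$ is even then $c=1$.
\end{theorem}

\bew
Splitting off vectors of norm $1$ we may write $V\cong I_k\perp T$, where $k=n-3$ and
$T=\qf{a_1,a_2,a_3}$ has determinant $c$.
Since $\qf{a_2a_3,a_1a_3,a_1a_2}\cong\qf{c}T$, this diagonalisation gives
$$\textstyle E\cong I_{\binom k3}\perp\binom k2\,T\perp k\qf{c}T\perp\qf{c}.$$
Write $F\sim F'$ if $F\perp I_i\cong F'\perp I_j$ for some $i,j\geq 0$. By Witt cancellation,
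spaces of the same dimension with $F\sim F'$ are isometric. We have $V\sim T$, and
Proposition \ref{cube} says that
\begin{equation}\label{rel}
E\perp V\perp(n-1)\qf{2}V\sim 0 .
\end{equation}

Let $d$ be even. Then $k\equiv 1\pmod 4$, so $\binom k2$ is even and $\det E=c$.
As $n$ is even, the other two summands in (\ref{rel}) have determinant $c$ as well. Hence $c=1$.
Now (\ref{double}) gives
$$\textstyle E\perp V\sim\bigl(\binom k2+k+1\bigr)T\sim 0\qquad\mbox{and}\qquad (n-1)\qf{2}V\sim\qf{2}V .$$
So $\qf{2}V\cong I_n$, and $V\cong\qf{2}I_n\cong I_n$.

Let $d$ be odd. Then $k\equiv 4\pmod 8$ and $\binom k2\equiv n-1\equiv 2\pmod 4$.
By (\ref{double}) and $\qf{2,2}\cong I_2$ we get
$$E\sim 2T\perp\qf{c}\qquad\mbox{and}\qquad (n-1)\qf{2}V\cong(n-1)V\sim 2T .$$
So (\ref{rel}) becomes $0\sim 5T\perp\qf{c}\sim T\perp\qf{c}$.
Thus $T\perp\qf{c}\cong I_4\cong\qf{c}I_4$, whence $T\cong\qf{c}I_3$.
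Finally $I_k\cong\qf{c}I_k$ because $4\mid k$.
\eb

So for even $d$ the design has rational coordinates in a suitable orthonormal basis of $\R^n$.

\section{Excluded dimensions.}

We begin with even $d$.

\begin{theorem}\label{even}
There is no tight spherical $7$-design of dimension $3d^2-4$ with $v_2(d)\in\{2,3,4\}$.
\end{theorem}

\bew
Here $v_2(D)=v_2(d)\leq 4$, so the even lattice $\Lambda_2$ is unimodular by Corollary \ref{local}.
Hence $0$ is a characteristic vector of $\Lambda_2$.
By Theorem \ref{rational} we may apply Lemma \ref{oddity} with $\varepsilon=1$, and we get $n\equiv 0\pmod 8$.
But $n=3d^2-4\equiv 4\pmod 8$.
\eb

The Milgram formula alone does not give this result. For $d=124$, say, Lemma \ref{div} permits
$\Lambda^*/\Lambda$ to be an anisotropic plane over $\F_5$. Its Gau\ss\ sum is $-1$, as is required in
dimension $n\equiv 4\pmod 8$. It is Theorem \ref{rational} that rules out such discriminant groups.

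For odd $d$ put $e:=v_2(d^2-1)=v_2(D)$, so that $e\geq 3$.

\begin{theorem}\label{odd}
Let $X\disj -X$ be a tight spherical $7$-design with $d$ odd and $e\leq 6$.
Then $c$ is odd and one of the following holds.
\begin{itemize}
\item[(a)] $e=3$, $d\equiv\pm3\pmod{32}$ and $c\equiv 3d\pmod 8$.
\item[(b)] $e=5$ and $c\equiv -d\pmod 8$.
\item[(c)] $e=6$ and $c\not\equiv d\pmod 8$.
\end{itemize}
\end{theorem}

\bew
By Corollary \ref{local} the number $c$ is odd and $\Lambda_2$ lies in a unimodular lattice $L$.
Let $\alpha$ be a characteristic vector of $L$ and put $u:=d\,(\alpha,\alpha)$.
Theorem \ref{rational} and Lemma \ref{oddity} give $(\alpha,\alpha)\equiv cn\equiv -c\pmod 8$, that is
$$u\equiv -cd\pmod 8 .$$
We may multiply $\alpha$ by any unit of $\Z_2$, and $(\Z_2^*)^2=1+8\Z_2$. So every element of
$-cd+8\Z_2$ occurs as $u$ for some characteristic vector.

For $x\in X$ the number $k:=(x,\alpha)\equiv(x,x)\pmod 2$ is odd, say $k=2j+1$.
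As in \cite{NV} we use that
$$k^6-35k^4+259k^2-225=(k^2-1)(k^2-9)(k^2-25)=2^6\cdot 720\binom{j+3}{6}$$
lies in $2^{10}\Z_2$. Put $z:=d^2-1$, so that $s=\frac z2(9z^2-1)$.
By $(D2)$, $(D4)$ and $(D6)$ the sum of these numbers over $X$ is $\frac z2 B$, where
$$B=\frac{5u^3}{d^2}-105u^2+259(1+3z)u-225(9z^2-1).$$
Hence
\begin{equation}\label{cond}
v_2(B)\geq 11-e .
\end{equation}
Since $d^{-2}=1-z+z^2d^{-2}$ we have $B=B_0+zB_1+z^2B_2$ with
$$\begin{array}{l}
B_0=5u^3-105u^2+259u+225,\\
B_1=u(777-5u^2),\\
B_2=5u^3d^{-2}-2025 .
\end{array}$$
As $u$ is odd, $v_2(B_1)=2$. Moreover $v_2(z^2B_2)\geq 2e>e+2$, so $v_2(B-B_0)=e+2$. Thus
$$v_2(B)=\min\{v_2(B_0),\,e+2\}\qquad\mbox{whenever } v_2(B_0)\neq e+2 .$$
We need the following values.
$$\begin{array}{|l|c|c|c|c|c|}
\hline
u & -1 & 1 & 3 & -5 & 5\\
\hline
B_0 & -144 & 384 & 192 & -4320 & -480\\
v_2(B_0) & 4 & 7 & 6 & 5 & 5\\
\hline
\end{array}$$
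\begin{itemize}
\item Let $-cd\equiv 7\pmod 8$ and take $u=-1$. Then $v_2(B)=4$, and (\ref{cond}) gives $e\geq 7$.
So this case does not occur.
\item Let $-cd\equiv 1\pmod 8$ and take $u=1$. If $e\leq 4$ then $v_2(B)=e+2<11-e$. So $e\in\{5,6\}$.
\item Let $-cd\equiv 3\pmod 8$. If $e=3$ then $u=3$ gives $v_2(B)=5<8$.
If $e\geq 4$ then $u=-5$ gives $v_2(B)=5$. So $e=6$.
\item Let $-cd\equiv 5\pmod 8$ and take $u=5$. If $e\geq 4$ then $v_2(B)=5$, so $e=6$.
If $e=3$ write $z=8y$. Here $B_1=3260$ and $B_2\equiv 0\pmod 8$, so
$$B\equiv 32\,(815y-15)\pmod{2^9}.$$
Now (\ref{cond}) gives $y\equiv 1\pmod 8$. This means $d^2\equiv 9\pmod{64}$, that is $d\equiv\pm3\pmod{32}$.
\end{itemize}
So $e=4$ is impossible, $e=3$ occurs only in the last case, and $e=5$ only in the second.
These are the conditions (a), (b) and (c).
\eb

The restrictions on $d$ for $e\leq 4$ are those of \cite[Theorem 3.5]{NV}.
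For $d\equiv-3\pmod{32}$ that theorem gives the $2$-adic square class of $\det(\Lambda)$ as $3$, whereas we find $7$.
The two statements cannot be combined to exclude these $d$. The diagonal form
$\qf{1,\ldots,1,1+\delta}$ assumed there covers only four of the eight classes of odd unimodular
$\Z_2$-lattices of rank $n$. The argument of \cite{NV} determines the oddity, and with it $\det(\Lambda)$ modulo $4$.
The nonexistence statements of \cite{NV} are not affected.

\medskip

\noindent\underline{Proof of Theorem \ref{main}.}\
For even $d$ Theorem \ref{even} gives (i). Let $d$ be odd.
If $e\geq 7$ then $d\equiv\pm1\pmod{64}$, which is covered by (ii).
Otherwise $c$ is a product of exceptional primes by Corollary \ref{local}, and Theorem \ref{odd} applies.
In case (a) either $d\equiv 3\pmod{32}$, or $d\equiv 29\pmod{32}$ and $c\equiv 7\pmod 8$.
In case (b) either $d\equiv 15\pmod{32}$, or $d\equiv 17\pmod{32}$ and $c\equiv 7\pmod 8$.
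In case (c) either $d\equiv 31\pmod{64}$, or $d\equiv 33\pmod{64}$ and $c\not\equiv 1\pmod 8$.
Each of these falls under (ii), (iii) or (iv).
\eb

The three residue classes $d\equiv 17,33,49\pmod{64}$ were entirely open.
In each of them the $d$ with an exceptional prime have upper relative density at most
$3\cdot 3^{-5}+3\sum_{p\geq5}p^{-3}<0.051$, and Theorem \ref{main} excludes all the others.
Up to $250$ an exceptional prime exists only for
$d=124,125,126,242,243,244,249,250$. This gives the following small values, none of which is
covered by \cite{BMV} or \cite{NV}.

\begin{kor}
Dimension $3d^2-4$ admits no tight spherical $7$-design if $d$ is one of
$$17,\ 33,\ 49,\ 81,\ 97,\ 113,\ 124,\ 145,\ 161,\ 177,\ 209,\ 225,\ 241,\ 244 .$$
\end{kor}

The values $4\leq d\leq 50$ that remain open are
$$6,\ 10,\ 14,\ 15,\ 18,\ 22,\ 26,\ 30,\ 31,\ 32,\ 34,\ 35,\ 38,\ 42,\ 46,\ 47,\ 50 .$$

\end{document}
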